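\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fe}{{\mathfrak e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Counting Diophantine quadruples]{Weyl sums, divergent geodesics, and the lower-order terms in the number of Diophantine quadruples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Diophantine quadruple consists of four positive integers, any two of which have a product one less than a square. Martin and Sitar showed that the number of such quadruples in $[1,x]$ is asymptotic to a constant times $x^{1/3}\log x$, with an error term that saves a small power of $\log x$. We find four further main terms, constant multiples of $x^{1/3}$, $x^{1/4}$, $x^{1/5}\log x$, and $x^{1/5}$. We show that what remains is $O(x^{2/9+\ep})$ for every $x$ and $O(x^{1/6+\ep})$ in mean square. The exponent $\frac16$ is best possible, even if more main terms are allowed. The proofs rest on a mean value theorem and a summation formula for Weyl sums over the square roots of unity.
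\end{abstract}

\maketitle

\section{Introduction}

Call a set of $m$ positive integers a {\em Diophantine $m$-tuple} if the product of any two distinct members is one less than a square. Fermat's set $\{1,3,8,120\}$ is the classical example with $m=4$. He, Togb\'e, and Ziegler~\cite{HTZ} proved that no example has $m=5$, so quadruples are the largest tuples there are to count. We write $N(x)$ for the number of Diophantine quadruples whose largest element is at most~$x$.

Dujella~\cite{Dcount} determined the order of magnitude of $N(x)$, and Martin and Sitar~\cite{MS} then proved that
\begin{equation}
N(x)=C_1x^{1/3}\log x+O\big(x^{1/3}(\log x)^{2/3+\sqrt2/6}(\log\log x)^{5/12}\big),\qquad C_1=\frac{2^{4/3}}{3\Gamma(\frac23)^3}.
\label{MS}
\end{equation}
We know of no later improvement. The recent proof that all quadruples are regular~\cite{DKS} does not affect this error term, which comes from the distribution of the roots of $r^2\equiv1\pmod a$. Our first result saves a power of $x$ and uncovers two more terms.

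\begin{theorem}
For every $\ep>0$ and $x\ge2$,
\[
N(x)=C_1x^{1/3}\log x+C_2x^{1/3}+C_3x^{1/4}+O_\ep(x^{2/9+\ep}),
\]
where $C_2$ is determined by equation~\eqref{constants} below and
\[
C_3=\frac{1-2^{-3/4}+2^{-1/2}}{\sqrt2}\cdot\frac{\zeta(\frac34)^2}{\zeta(\frac32)}\approx3.566.
\]
\label{main thm}
\end{theorem}

On average over $x$ we can go further, and a second family of quadruples becomes visible. Put
\[
M(x)=C_1x^{1/3}\log x+C_2x^{1/3}+C_3x^{1/4}+C_4x^{1/5}\log x+C_5x^{1/5},
\]
where $C_4=3\Gamma(\frac15)^2/\big(2^{4/5}\sqrt5\,\pi^2\Gamma(\frac25)\big)\approx0.742$ and $C_5$ is also determined by~\eqref{constants}.

\begin{theorem}
Let $E(x)=N(x)-M(x)$. For every $\ep>0$ and $X\ge2$,
\[
\bigg(\frac1X\int_X^{2X}E(x)^2\,dx\bigg)^{1/2}\ll_\ep X^{1/6+\ep}
\qquad\text{and}\qquad
\frac1X\int_0^XE(x)\,dx\ll_\ep X^{1/6+\ep}.
\]
\label{mean thm}
\end{theorem}

\noindent In particular, $|E(x)|\le x^{1/6+\ep}$ for all $x\in[X,2X]$ outside a set of measure $O_\ep(X^{1-\ep})$. The exponent $\frac16$ cannot be lowered, whatever main terms are used.

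\begin{theorem}
Let $M^*(x)$ be any finite linear combination of functions $x^\theta(\log x)^n$, with $\theta$ complex and $n$ a nonnegative integer. Then
\[
\limsup_{X\to\infty}X^{-1/6}\bigg(\frac1X\int_X^{2X}|N(x)-M^*(x)|^2\,dx\bigg)^{1/2}>0.
\]
\label{omega thm}
\end{theorem}

\noindent These theorems suggest that $E(x)\ll x^{1/6+\ep}$ for every $x$. We have not been able to prove this, so the terms involving $x^{1/5}$ are separated from the error only on average.

The proofs use two tools concerning the Weyl sums and Dirichlet series
\[
\rho_h(a)=\sum_{\substack{r\bmod a\\ r^2\equiv1\ (\mathrm{mod}\ a)}}e(hr/a),
\qquad L_h(w)=\sum_{a=1}^\infty\frac{\rho_h(a)}{a^w}.
\]
Here $e(v)=e^{2\pi iv}$, and we always write $w=\sigma+it$ and $\tau=|t|+2$. It is convenient to insert a Bessel weight. We define
\[
j_w(v)=\Gamma(w+\tfrac12)(v/2)^{1/2-w}J_{w-1/2}(v),\qquad
L_h^*(w)=\sum_{a=1}^\infty\frac{\rho_h(a)}{a^w}j_w\Big(\frac{2\pi h}a\Big),
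\]
so that $j_w$ is an even function with $j_w(0)=1$. Both series are even in $h$ and converge absolutely for $\sigma>1$. The first tool is a bound of Lindel\"of strength on average over $h\asymp\tau$.

\begin{theorem}
For $h\ge1$, both $L_h(w)$ and $L_h^*(w)$ continue holomorphically to $\sigma>\frac12$, apart from a simple pole at $w=1$ with residue $12\sigma_{-1}(h)/\pi^2$, where $\sigma_{-1}(h)=\sum_{d\mid h}1/d$. For $\frac12+\ep\le\sigma\le3$ and $H\ge1$,
\[
\sum_{H\le h<2H}\Big|\frac{w-1}wL_h^*(w)\Big|^2\ll_\ep\tau\log\tau\,\bigg(\Big(\frac\tau H\Big)^{2\sigma-1}+\Big(\frac H\tau\Big)^5\bigg).
\]
\label{weyl thm}
\end{theorem}

\noindent For fixed $h$, Dartyge and Martin~\cite{DM} obtained an asymptotic formula with a power saving for the partial sums of $\rho_h(a)$, and the pole above corresponds to their main term. What we need is the uniformity in $h$ and $t$. The second tool is an exact summation formula of Kuznetsov type for $L_h^*(w)$, which is used only for Theorem~\ref{omega thm}.

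Several of the underlying ideas are known. Spectral methods were applied to roots of quadratic congruences by Bykovskii~\cite{By} and Hejhal~\cite{He}, and our exponent $\frac29=\frac13\cdot\frac23$ reflects their exponent $\frac23$. We regard roots as tops of geodesics, as do Marklof and Welsh~\cite{MW}, and we bound a Poincar\'e series through the resolvent, following Goldfeld and Sarnak~\cite{GS}. The summation formula is a relative of identities of Bir\'o~\cite{Bi} and of Duke, Imamo\=glu, and T\'oth~\cite{DIT}. Other counting problems with square discriminant, where the geodesics run into the cusp, are treated in~\cite{HKKL,KK,OS}.

We prove Theorem~\ref{weyl thm} in Section~\ref{weyl section} and the summation formula in Section~\ref{sum section}. Theorems~\ref{main thm}--\ref{omega thm} are deduced in Section~\ref{quad section}. The estimates for oscillatory integrals needed there are postponed to Section~\ref{fourier section}. Throughout, implied constants may depend on $\ep$, and $\hat f(v)=\int_\R f(y)e(-vy)\,dy$.

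\section{Weyl sums on average over the frequency}
\label{weyl section}

We will find $L_h^*(w)$ in the $h$th Fourier coefficient of an automorphic function, bound the $L^2$ norm of that function, and apply Bessel's inequality. In this section and the next, $z=x+iy$ lies in the upper half-plane $\mathbb H$, and we put $\nu=w-\frac12$, $\cG=\mathrm{PSL}_2(\Z)$, and $\Delta=y^2(\partial_x^2+\partial_y^2)$. The standard facts about $L^2(\cG\backslash\mathbb H)$ that we use are in~\cite{Iw}.

\subsection{Preparing the special functions}

Let $\beta(w)=\sqrt\pi\,\Gamma(w)/\Gamma(w+\frac12)$. Poisson's integral for the Bessel function reads
\begin{equation}
j_w(v)=\frac1{\beta(w)}\int_{-1}^1(1-u^2)^{w-1}e^{iuv}\,du\qquad(\sigma>0).
\label{poisson integral}
\end{equation}

\begin{lemma}
We have $|j_w(v)|\le1$ for $\sigma\ge0$ and real $v$. The function $(2w+1)(L_h(w)-L_h^*(w))$ is holomorphic for $\sigma>-1$, and is $O(h^2)$ for $\sigma\ge-1+\ep$.
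\label{j lemma}
\end{lemma}

\begin{proof}
Since $j_w''+(2w/v)j_w'+j_w=0$, the derivative of $|j_w|^2+|j_w'|^2$ is $-4\sigma|j_w'|^2/v$. This gives the first claim. The second follows from the first and the identity $(2w+1)(1-j_w(v))=\int_0^vuj_{w+1}(u)\,du$.
\end{proof}

On functions of the hyperbolic distance $\ell$ to a fixed geodesic, $\Delta$ acts as $\partial_\ell^2+\tanh\ell\,\partial_\ell$. For $\sigma>\frac12$ and $\ell\ge0$, put
\[
q_w(\ell)=e^{-w\ell}(1+e^{-2\ell})^{-1/2}\,{}_2F_1\Big(\frac12,\frac12;w+\frac12;\frac1{1+e^{2\ell}}\Big).
\]
The hypergeometric equation gives $\Delta q_w=w(w-1)q_w$. The hypergeometric series has coefficients of modulus at most $1$ and argument at most $\frac12$, so
\begin{equation}
q_w^{(n)}(\ell)\ll_n|w|^ne^{-\sigma\ell}.
\label{q bound}
\end{equation}
For $h\ge1$ we also need the classical integral
\[
c_w(h,y)=\int_\R\Big(\frac y{x^2+y^2}\Big)^we(-hx)\,dx=\frac{2\pi^wh^\nu}{\Gamma(w)}\sqrt y\,K_\nu(2\pi hy).
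\]

\begin{lemma}
Let $\ell(z)$ be the distance from $z$ to the geodesic $|z-\xi|=R$, where $\xi\in\R$. If $\sigma>\frac12$, $h\ge1$, and $y>R$, then
\[
\int_\R q_w(\ell(z))e(-hx)\,dx=e(-h\xi)R^wj_w(2\pi hR)c_w(h,y).
\]
\label{transform lemma}
\end{lemma}

\begin{proof}
By~\eqref{poisson integral}, it suffices to show that for $|z-\xi|>R$,
\[
q_w(\ell(z))=\frac{R^w}{\beta(w)}\int_{-1}^1\Big(\frac y{|z-\xi-Ru|^2}\Big)^w(1-u^2)^{w-1}\,du.
\]
We may assume $\xi=0$ and $R=1$. The right side is an eigenfunction of $\Delta$ with eigenvalue $w(w-1)$. If $g\in\mathrm{PSL}_2(\R)$ fixes $\pm1$, then replacing $(z,u)$ by $(gz,gu)$ divides $y/|z-u|^2$ by $g'(u)$, and multiplies each of $1-u^2$ and $du$ by $g'(u)$. So the right side depends only on $\ell(z)$. Taking $z=ie^\ell$ shows that it is asymptotic to $e^{-w\ell}$. This identifies it as $q_w$, since a second solution of the differential equation has size $e^{(\sigma-1)\ell}$.
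\end{proof}

\begin{lemma}
There is an absolute constant $B>1$ such that for $\frac12\le\sigma\le3$ and $h\ge1$,
\[
\int_{\tau/Bh}^{B\tau/h}|c_w(h,y)|^2\frac{dy}{y^2}\gg\frac1\tau\Big(\frac h\tau\Big)^{2\sigma-1}.
\]
\label{lower lemma}
\end{lemma}

\begin{proof}
For $n=6,7,8$, \cite[6.576.4]{GR} and Stirling's formula give
\[
\int_0^\infty|K_\nu(v)|^2v^{n-1}\,dv=\frac{2^{n-3}}{\Gamma(n)}\Gamma(\tfrac n2+\Re\nu)\Gamma(\tfrac n2-\Re\nu)|\Gamma(\tfrac n2+it)|^2\asymp\tau^{n-1}e^{-\pi|t|}.
\]
By the cases $n=6$ and $n=8$, the ranges $v<2\pi\tau/B$ and $v>2\pi B\tau$ carry a proportion $O(1/B)$ of the integral with $n=7$. Hence, for large fixed $B$, the integral of $|K_\nu(v)|^2/v$ over the remaining range is $\gg\tau^{-1}e^{-\pi|t|}$. Finally, $|\Gamma(w)|^2\asymp\tau^{2\sigma-1}e^{-\pi|t|}$.
\end{proof}

\subsection{Continuing a sum over geodesics}

Let $\cC$ be the set of geodesics $a|z|^2-2rx+b=0$, where $a,b,r\in\Z$ and $r^2-ab=1$. These belong to the integral binary quadratic forms of discriminant~$4$, so $\cG$ permutes them. They are the vertical lines $x=n/2$ for $n\in\Z$, and the semicircles $|z-r/a|=1/a$ for $a\ge1$ and $r^2\equiv1\pmod a$. The distance $\ell_C(z)$ from $z$ to $C\in\cC$ is given in the two cases by
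\begin{equation}
\sinh\ell_C=\frac{|x-n/2|}y,\qquad \sinh\ell_C=\frac{a\,\big||z-r/a|^2-a^{-2}\big|}{2y}.
\label{distance}
\end{equation}
Fix a smooth function $\chi$ with $\chi(\ell)=0$ for $\ell\le1$ and $\chi(\ell)=1$ for $\ell\ge2$, and put
\[
k_w=\chi q_w,\qquad G_w(z)=\sum_{C\in\cC}k_w(\ell_C(z)).
\]
By~\eqref{q bound} and~\eqref{distance}, this $\cG$-invariant series converges locally uniformly for $\sigma>1$. It grows like $y$ in the cusp, and we cancel the growth with the invariant function
\[
\cY(z)=-\frac3\pi\log\big(y|\eta(z)|^4\big)=y-\frac3\pi\log y+\frac6\pi\sum_{h\ne0}\sigma_{-1}(|h|)e^{-2\pi|h|y}e(hx).
\]
Here $\eta$ is Dedekind's function, and $\Delta\cY=3/\pi$.

\begin{proposition}
On $\sigma>\frac12$ there are a holomorphic function $\alpha(w)$ and a holomorphic family $G_w^0\in L^2(\cG\backslash\mathbb H)$ such that, for each $w$ with $\sigma>1$, the function
\[
G_w-G_w^0+\frac{\alpha(w)}{w(w-1)}\cY
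\]
is constant. We have $\alpha(1)=-2$. For $\frac12+\ep\le\sigma\le3$, we have $\alpha(w)\ll\tau$ and $\|G_w^0\|^2\ll\log\tau$.
\label{resolvent prop}
\end{proposition}

\begin{proof}
Write $\Lambda=w(w-1)$ and $f_w=(\Delta-\Lambda)k_w$. Then $f_w$ is supported in $[1,2]$, with $f_w\ll\tau$ and $f_w'\ll\tau^2$. Define
\[
F_w(z)=\sum_{C\in\cC}f_w(\ell_C(z)),\qquad\alpha(w)=4\int_0^\infty f_w(\ell)\cosh\ell\,d\ell\ll\tau.
\]
The sum is locally finite. Since $f_w\cosh\ell=(k_w'\cosh\ell)'-\Lambda k_w\cosh\ell$, we have $\alpha(1)=-2$, and
\begin{equation}
\alpha(w)=-4\Lambda\int_0^\infty k_w(\ell)\cosh\ell\,d\ell\qquad(\sigma>1).
\label{alpha}
\end{equation}

We first bound $F_w-\alpha(w)\cY$. On the part $y\le10$ of the standard fundamental domain it is $O(\tau)$. For $y\ge10$ only vertical lines contribute to $F_w$. With $f(v)=f_w(\operatorname{arsinh}|v|)$, Poisson summation then gives
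\[
F_w(z)=\alpha(w)y+2y\sum_{n\ne0}\hat f(2ny)e(2nx).
\]
The squared norm of the last term over $y\ge10$ is
\[
4\sum_{n\ne0}\int_{10}^\infty|\hat f(2ny)|^2\,dy\ll\int_\R|\hat f(v)|^2\log(2+|v|)\,dv\ll\|f\|_2^2\log\tau+\frac{\|f'\|_2^2}{\tau^2}\ll\tau^2\log\tau.
\]
As $\cY-y\ll\log y$ there, $F_w-\alpha(w)\cY$ is a holomorphic family in $L^2$ for $\sigma>\frac12$, with squared norm $O(\tau^2\log\tau)$.

Now fix $w$ with $\sigma>1$ and let $y\to\infty$. The semicircles contribute $O_w(y^{1-\sigma})$ to $G_w$. The vertical lines contribute $-\alpha(w)y/\Lambda+O_w(1)$, by~\eqref{alpha} and comparison of a sum with an integral. Therefore
\[
G_w^*=G_w+\frac{\alpha(w)}\Lambda\Big(\cY+\frac3{\pi\Lambda}\Big)
\]
lies in $L^2$, and it satisfies $(\Delta-\Lambda)G_w^*=F_w-\alpha(w)\cY$. Since $\Delta$ is essentially self-adjoint, $G_w^*$ lies in its domain. If $\Pi$ denotes projection onto the orthogonal complement of the constants, it follows that $\Pi G_w^*$ equals
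\[
G_w^0=(\Delta-\Lambda)^{-1}\Pi(F_w-\alpha(w)\cY).
\]
On that complement the spectrum of $-\Delta$ lies in $[\frac14,\infty)$. For real $\lambda$ we have $|\Lambda+\frac14+\lambda^2|=|\nu+i\lambda||\nu-i\lambda|\ge|\nu|\Re\nu$. So the resolvent is holomorphic for $\sigma>\frac12$, and its norm is $O(1/\tau)$ for $\sigma\ge\frac12+\ep$.
\end{proof}

\subsection{Extracting the Fourier coefficients}

\begin{proof}[Proof of Theorem~\ref{weyl thm}]
Fix $Y>0$ and let $I=[Y,2B^2Y]$. For $y\in I$, split $G_w=G_w'+G_w''+G_w'''$ into the contributions of the semicircles with $a>10/Y$, the other semicircles, and the vertical lines. In $G_w'$ all distances exceed~$2$. So by Lemma~\ref{transform lemma}, for $\sigma>1$ its $h$th Fourier coefficient is
\begin{equation}
c_w(h,y)\sum_{a>10/Y}\frac{\rho_h(a)}{a^w}j_w\Big(\frac{2\pi h}a\Big).
\label{coefficient}
\end{equation}
By Proposition~\ref{resolvent prop}, this is also the $h$th coefficient of
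\[
G_w^0-\frac{\alpha(w)}{w(w-1)}\cY-G_w''-G_w'''.
\]
For each of these four terms we regard the coefficient as an element of $L^2(I,dy/y^2)$, and we estimate the sum of its squared norms over $H\le h<2H$.

\begin{itemize}
\item The region $0\le x\le1$, $y\ge Y$ contains $O(1+1/Y)$ points of each orbit \cite[Lemma~2.10]{Iw}. By Bessel's inequality, $G_w^0$ contributes $O((1+1/Y)\log\tau)$.
\item After multiplication by $(w-1)/w$, the second term contributes $O(He^{-4\pi HY}/Y)$, which is $O(Y^{-2})$.
\item The sum $G_w''$ is empty unless $Y\le10$. In that case $e^{\ell_C}\gg1+|x-r/a|^2$ by~\eqref{distance}. So the series converges for $\sigma>\frac12$, and each of the $O(Y^{-2})$ classes $r\bmod a$ adds $O(1)$ to it. The contribution is $O(Y^{-5})$.
\item The coefficient of $G_w'''$ is $(1+(-1)^h)y\hat k(hy)$, where $k(v)=k_w(\operatorname{arsinh}|v|)\ll(1+|v|)^{-\sigma}$. For $\sigma>\frac12$ the function $k$ is a holomorphic family in $L^2(\R)$. By Plancherel's theorem the contribution is at most $\sum_h4\|k\|_2^2/h\ll1$.
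\end{itemize}

Thus $w-1$ times~\eqref{coefficient} continues holomorphically to $\sigma>\frac12$. Since $c_w(h,\cdot)$ is a holomorphic family of nonzero vectors, $(w-1)L_h^*(w)$ continues too. The residue is found from $\alpha(1)=-2$ and $c_1(h,y)=\pi e^{-2\pi hy}$, and Lemma~\ref{j lemma} transfers these facts to $L_h$.

Finally take $Y=\tau/2BH$. The four contributions total $O((1+H/\tau)^5\log\tau)$, so Lemma~\ref{lower lemma} gives the asserted bound for the series in~\eqref{coefficient}. Restoring the terms $a\le10/Y$ adds $O(HY^{-4})=O(\tau(H/\tau)^5)$.
\end{proof}

We can remove the Bessel weight at the cost of a short initial sum.

\begin{corollary}
Suppose that $\frac12+\ep\le\sigma\le\frac52$ and $|t|\ge1$. There is a function $W(v)\ll(1+v)^{-2}$, depending on $w$ but not on $h$, such that
\[
L_h(w)=\sum_{a=1}^\infty\frac{\rho_h(a)}{a^w}W\Big(\frac a{\tau^{2/3}}\Big)+R_h(w)\qquad(h\ne0),
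\]
where $\sum_{H\le|h|<2H}|R_h(w)|^2\ll\tau^{1+\ep}\big((\tau/H)^{2\sigma-1}+(H/\tau)^5\big)$ for all $H\ge1$.
\label{weight cor}
\end{corollary}

\begin{proof}
Let $A=\tau^{2/3}$, and define
\[
p(u)=e^{u^2}\frac{(w+u-1)(2w+2u+1)}{(w-1)(2w+1)},\qquad W(v)=\frac1{2\pi i}\int_{(2)}p(u)v^{-u}\frac{du}u.
\]
Since $p(u)\ll|e^{u^2}|(1+|u|)^2$, the bound for $W$ is clear for $v\ge1$, and follows for $v<1$ on moving the line to the left. The sum over $a$ equals $\frac1{2\pi i}\int_{(2)}L_h(w+u)A^up(u)\,du/u$. Write $L_h=L_h^*+(L_h-L_h^*)$, and move the two integrals to $\Re u=\ep/4$ and $\Re u=-\frac32$ respectively. The zeros of $p$ remove every pole except $u=0$. By Lemma~\ref{j lemma},
\[
R_h(w)=L_h^*(w)-\frac1{2\pi i}\int_{(\ep/4)}L_h^*(w+u)A^up(u)\frac{du}u+O\Big(\frac{h^2}{\tau A^{3/2}}\Big).
\]
The last term is $O(h^2/\tau^2)$. Theorem~\ref{weyl thm} and Minkowski's inequality finish the proof.
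\end{proof}

\section{A summation formula}
\label{sum section}

Let $\cS\subset\R\setminus\{0\}$ be the set of $t$ for which $\frac14+t^2$ is the eigenvalue of a Maass cusp form for~$\cG$. It has $O(T^2)$ elements in $[-T,T]$. Call $g$ {\em admissible} if it is holomorphic in an open vertical strip containing $-1\le\sigma\le2$, is $O(e^{-ct^2})$ there for some $c>0$, and vanishes at the seven points $-1,-\frac12,\dots,2$. For $h\ge1$ put
\[
V_h(w)=\frac{1+(-1)^h}2\cdot\frac{\sqrt\pi\,(\pi h)^{-w}}{\Gamma(\frac12-w)\cos\frac{\pi w}2},\qquad
\Xi_h(w)=\frac{\Gamma(w+\frac12)\beta(\frac{1-w}2)}{\Gamma(\frac32-w)\beta(\frac w2)}(\pi h)^{1-2w}L_h^*(1-w).
\]

\begin{proposition}
There are numbers $\fc_h(t)\ll(h\tau)^{O(1)}$ for $t\in\cS$, and functions $\fe_h(t)\ll(h\tau)^\ep\tau^{-1/2}|\zeta(\frac12+it)|^2$ on $\R$, such that for all $h\ge1$ and all admissible $g$,
\begin{multline*}
\frac1{2\pi i}\int_{(2)}g(w)L_h^*(w)\,dw+\frac1{2\pi i}\int_{(-1)}g(w)\big(V_h(w)-\Xi_h(w)\big)\,dw\\
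=\sum_{t\in\cS}g(\tfrac12+it)\fc_h(t)+\int_\R g(\tfrac12+it)\fe_h(t)\,dt.
\end{multline*}
\label{sum prop}
\end{proposition}

\begin{proof}
Define
\[
\psi(y)=\frac{\sqrt y}{2\pi i}\int_{(1/2)}\frac{g(w)(\pi h)^{-\nu}}{\beta(w/2)}\cdot\frac{2K_\nu(2\pi hy)}{\Gamma(-\nu)}\,dw,
\]
which decays exponentially as $y\to\infty$, as do its derivatives. We obtain a second expression for $\psi$ by writing $2K_\nu/\Gamma(-\nu)=\Gamma(1+\nu)(I_\nu-I_{-\nu})$ and moving the two parts to $\sigma=2$ and $\sigma=-1$ respectively. The zeros of $g$ cancel all poles. This expression shows that $y^n\psi^{(n)}(y)\ll y^2$ as $y\to0$. Hence the Poincar\'e series
\[
P(z)=\sum_{\gamma\in\cG_\infty\backslash\cG}\psi(\Im\gamma z)e(h\Re\gamma z),
\]
where $\cG_\infty$ is the group of integer translations, is smooth and bounded, and so is $\Delta P$. We compute in two ways the period
\[
\cP(P)=\int_1^\infty P(iy)\frac{dy}y+\int_{1/2}^\infty P(\tfrac12+iy)\frac{dy}y.
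\]

Every member of $\cC$ has cusps as endpoints, so it is equivalent to one of the lines $x=0$ and $x=\frac12$. These two are inequivalent, since only the second belongs to a primitive form. Their stabilizers have order~$2$ and act by $y\mapsto1/y$ and $y\mapsto1/4y$. Unfolding therefore gives the absolutely convergent expression
\[
\cP(P)=(1+(-1)^h)\int_0^\infty\psi(y)\frac{dy}y+\sum_{a=1}^\infty\rho_h(a)\int_0^\pi\psi\Big(\frac{\sin\theta}a\Big)e\Big(\frac{h\cos\theta}a\Big)\frac{d\theta}{\sin\theta}.
\]
In the first term we use $\int_0^\infty K_\nu(2\pi hy)y^{-1/2}\,dy=\frac14(\pi h)^{-1/2}\Gamma(\frac w2)\Gamma(\frac{1-w}2)$ and move the line to $\sigma=-1$, which produces $V_h$. In the second term we use the second expression for $\psi$, together with the identity \cite[Lemma~9]{DIT}
\[
\int_0^\pi I_\nu(v\sin\theta)e^{iv\cos\theta}\frac{d\theta}{\sqrt{\sin\theta}}=\beta(w/2)J_\nu(v)\qquad(\sigma>0),
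\]
applied at $w$ and at $1-w$. This produces $L_h^*$ and $-\Xi_h$. So $\cP(P)$ is the left side of the formula.

For the right side we expand $P$ spectrally \cite[Theorems 4.7 and~7.3]{Iw}, noting that $P$ is orthogonal to the constants. Let $u$ be a cusp form or Eisenstein series whose $h$th Fourier coefficient is $a_u(h)\sqrt yK_{it}(2\pi hy)$. Unfolding and Kontorovich--Lebedev inversion give
\begin{equation}
\langle P,u\rangle=\frac{\overline{a_u(h)}}2\sum_\pm g(\tfrac12\pm it)\frac{\Gamma(\pm it)(\pi h)^{\mp it}}{\beta(\frac14\pm\frac{it}2)}.
\label{inner}
\end{equation}
A cusp form of norm $1$ has $a_u(h)\ll(h\tau)^{O(1)}e^{\pi|t|/2}$ and $\cP(|u|)\ll\tau^{O(1)}$. We may thus integrate the cuspidal part termwise, and we obtain a sum over $\cS$ of the stated kind.

Write $\zeta^*(w)=\pi^{-w/2}\Gamma(w/2)\zeta(w)$ and $\lambda_w(n)=\sum_{dd'=|n|}(d/d')^\nu$. The Eisenstein series is
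\[
\cE(z,w)=y^w+\varphi(w)y^{1-w}+\cE^0(z,w),\qquad\cE^0=\frac{2\sqrt y}{\zeta^*(2w)}\sum_{n\ne0}\lambda_w(n)K_\nu(2\pi|n|y)e(nx),
\]
and it satisfies $\cE(z,w)=\varphi(w)\cE(z,1-w)$. The continuous part of $P$ is $\frac1{4\pi i}\int_{(1/2)}b(w)\cE(z,w)\,dw$, where $b(w)=\langle P,\cE(\cdot,w)\rangle$. By the functional equation, its constant term is $\frac1{2\pi i}\int_{(1/2)}b(w)y^w\,dw$. Formula~\eqref{inner}, with $\overline{a_u(h)}=2\lambda_w(h)/\zeta^*(2-2w)$, continues $b$ holomorphically to $-\frac14\le\sigma\le\frac12$, and $b(0)=0$. So we may move the line to $\sigma=-\frac14$, integrate over $y$, and move it back.

It follows that $\cP$ may be taken inside the integral over $w$, provided that $\int_Y^\infty y^{w-1}\,dy$ is read as $-Y^w/w$, and likewise for $1-w$. Hecke's argument (split each integral at the fixed point of the stabilizer) identifies this regularized period of $\cE$ with the value at $u=0$ of the continuation of
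\[
\frac12\int_0^\infty\big(\cE^0(iy,w)+\cE^0(\tfrac12+iy,w)\big)y^{u-1}\,dy.
\]
Termwise integration shows that this value is
\[
\big(2^{-w}+2^{w-1}-\tfrac12\big)\frac{\zeta^*(w)\zeta^*(1-w)}{\zeta^*(2w)}.
\]
Combined with~\eqref{inner}, this gives the integral in the proposition. The bound for $\fe_h$ follows from Stirling's formula and $1/\zeta(1+2it)\ll\min(|t|,\tau^\ep)$.
\end{proof}

\section{Diophantine quadruples}
\label{quad section}

We study the series $Z(s)=\sum d^{-s}$, taken over all Diophantine quadruples, where $d$ is the largest element. Put $T=|\Im s|+2$.

For a Diophantine triple $a<b<c$, the number
\[
d_+=a+b+c+2abc+2\sqrt{(ab+1)(ac+1)(bc+1)}
\]
completes a quadruple, and such quadruples are called {\em regular}. The three {\em children} of a triple are obtained by replacing one of its elements by $d_+$. An {\em Euler triple} has the form $\{a,b,a+b+2r\}$ with $ab+1=r^2$ and $r>0$. We use the following published facts.

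\begin{itemize}
\item Every triple arises from a unique Euler triple by a unique chain of children \cite[Propositions 1--3]{HTZ}. The number of steps in the chain is its {\em degree}.
\item For every triple $a<b<c$ we have \cite[Lemma~2]{HTZ}
\begin{equation}
4abc<d_+<4abc\,(1+1/ab).
\label{dplus}
\end{equation}
\item If a quadruple $a<b<c<d$ is not regular, then $d>2.695\,a^{5/2}c^{7/2}$ \cite[Proposition~1]{Dfinite}.
\end{itemize}

\subsection{Discarding the sparse families}

By~\cite{DKS} there are in fact no irregular quadruples, but a crude bound is enough for us.

\begin{lemma}
All but $O(x^{1/7+\ep})$ of the Diophantine quadruples in $[1,x]$ are regular extensions of triples of degree $0$ or~$1$.
\label{sparse lemma}
\end{lemma}

\begin{proof}
Consider a triple of degree at least $2$ with $d_+\le x$, descending from the Euler triple $a<b<c$. By~\eqref{dplus}, each step multiplies the product $Q$ of the three elements by more than four times the product of the two elements retained. Hence $x>(ab)^3c>(ab)^{7/2}$. Since $ab=r^2-1$, the divisor bound leaves $O(x^{1/7+\ep})$ possible Euler triples. The chain has $O(\log x)$ steps. A step that retains the largest element increases $Q$ to at least $Q^{4/3}$, so there are $O(\log\log x)$ steps of this kind. Each Euler triple therefore starts at most $\exp(O((\log\log x)^2))$ chains. So there are $O(x^{1/7+\ep})$ triples of degree at least $2$ with $d_+\le x$.

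Next, a Diophantine pair $\{m,n\}$ lies in $O(x^\ep)$ triples in $[1,x]$. Indeed, a third element gives a solution of $(nu)^2-mnv^2=n(n-m)$ with $1\le u,v\le x$. The real quadratic field $\mathbb Q(\sqrt{mn})$ has $O(x^\ep)$ ideals of norm $|n(n-m)|$, and each has $O(\log x)$ generators of the permitted size. In particular, there are $O(x^\ep)$ quadruples $a<b<c<d\le x$ with $c\le10^4$.

Finally, let $a<b<c<d\le x$ be irregular with $c>10^4$, so that $d>4c(8ac)^2$. A triple $\{a,c,d'\}$ with $d'>4c$ is not an Euler triple, and by~\eqref{dplus} its parent is $\{a,c,d''\}$ with $d''>d'/8ac$. Thus $\{a,c,d\}$ has degree at least~$3$. Its parent was counted in the first paragraph, and there are $O(x^\ep)$ choices for $b$ by the second.
\end{proof}

Fix a smooth function $\omega\colon\R\to[0,1]$ that vanishes for $y\le\frac12$ and satisfies $\omega(y)+\omega(1/y)=1$ for $y>0$. A {\em type} is one of
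\[
(k,m,n)=(3,2,2),\quad(5,4,2),\quad(5,2,4),\quad(5,4,4).
\]
For each type define
\begin{equation}
\phi_s(y)=\frac{\omega(y)}{y^{ms}(1+y)^{ns}},\qquad
Z_{k,m,n}(s)=2^{(1-k)s}\sum_{a=1}^\infty\frac1{a^{ks}}\sum_{\substack{r\ge1\\r^2\equiv1\ (\mathrm{mod}\ a)}}\phi_s\Big(\frac ra\Big).
\label{phi def}
\end{equation}
As $m+n>k$, the series converges absolutely for $\Re s>1/k$.

\begin{lemma}
The difference between $Z(s)$ and the sum of the four series $Z_{k,m,n}(s)$ is holomorphic for $\Re s>\frac17$, and is $O(T^{1/4+\ep})$ for $\frac16\le\Re s\le\frac12$.
\label{model lemma}
\end{lemma}

\begin{proof}
The exceptional quadruples of Lemma~\ref{sparse lemma} give a series that converges absolutely for $\Re s>\frac17$. We count Euler triples by ordered pairs $(a,b)$ with weight $\omega(\sqrt{b/a})$. These pairs correspond to the $a\ge1$ and $r\ge2$ with $r^2\equiv1\pmod a$. Writing $y=r/a$, we have
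\[
b=ay^2(1-r^{-2}),\qquad c=a(1+y)^2\big(1-(a+r)^{-2}\big),\qquad\omega(\sqrt{b/a})=\omega(y)+O(r^{-2}).
\]
By~\eqref{dplus}, the values of $d_+$ for the Euler triple and its three children are $4abc$, $16a^2b^2c$, $16a^2bc^2$, and $16ab^2c^2$, up to factors $\exp(O(r^{-2}))$. Up to such factors, these are the numbers $2^{k-1}a^ky^m(1+y)^n$ for the four types, and all are $\gg r^3$. There are $O(r^\ep)$ values of $a$ for each $r$. Hence, apart from the single term $a=r=1$ in~\eqref{phi def}, the termwise differences total
\[
\ll\sum_{r\ge2}r^{\ep-3\Re s}\min(1,T/r^2).
\]
This converges for $\Re s>0$ and is $O(T^{1/4+\ep})$ for $\Re s\ge\frac16$.
\end{proof}

\subsection{Continuing the Dirichlet series}

We have $\rho_0(p^j)=2$ for odd primes $p$, while $\rho_0(2)=1$, $\rho_0(4)=2$, and $\rho_0(2^j)=4$ for $j\ge3$. Therefore
\begin{equation}
L_0(w)=(1-2^{-w}+2^{1-2w})\frac{\zeta(w)^2}{\zeta(2w)}.
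\label{L0}
\end{equation}

\begin{proposition}
Each $Z_{k,m,n}(s)$ continues holomorphically to $\Re s>1/2k$, apart from a double pole at $1/k$ and a simple pole at $1/(m+n)$. It is $O(T^{1/2+\ep})$ for $\frac16+\ep\le\Re s\le\frac12$ and $|\Im s|\ge1$.
\label{Z prop}
\end{proposition}

\begin{proof}
Put $w=ks$, so that $\tau\asymp T$. Poisson summation in each class $r\bmod a$ gives
\begin{equation}
2^{(k-1)s}Z_{k,m,n}(s)=\hat\phi_s(0)L_0(w)+\sum_{h\ne0}\hat\phi_s(h)L_h(w).
\label{poisson}
\end{equation}
By Theorem~\ref{weyl thm} and Lemma~\ref{j lemma}, $(w-1)L_h(w)\ll|h|^3$ locally uniformly in $\sigma>\frac12$. The continuation thus follows from Lemmas~\ref{zero lemma} and~\ref{fourier lemma}(a). The first term of~\eqref{poisson} is $O(1)$ in the stated range, by~\eqref{L0}, Lemma~\ref{zero lemma}, and the convexity bound for $\zeta$.

By Corollary~\ref{weight cor}, the sum over $h\ne0$ equals
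\[
\sum_{a=1}^\infty\frac{W(a/\tau^{2/3})}{a^w}\sum_{\substack{r\bmod a\\r^2\equiv1\ (\mathrm{mod}\ a)}}\ \sum_{h\ne0}\hat\phi_s(h)e\Big(\frac{hr}a\Big)+\sum_{h\ne0}\hat\phi_s(h)R_h(w).
\]
The first expression is $\ll\tau^{1/3+\ep}\tau^{1/6}$ by Lemma~\ref{fourier lemma}(b). In the second we apply Cauchy's inequality and Lemma~\ref{fourier lemma}(a) to each dyadic range $H\le|h|<2H$. A range with $H\le\tau$ contributes
\[
\ll\Big(\frac H\tau\Big)^{1/2}\Big(\frac\tau H\Big)^{1-(m+n)\Re s}\cdot\tau^{1/2+\ep}\Big(\frac\tau H\Big)^{k\Re s-1/2}=\tau^{1/2+\ep}\Big(\frac H\tau\Big)^{(m+n-k)\Re s},
\]
and a range with $H>\tau$ contributes $O(\tau^{1/2+\ep}\cdot\tau/H)$. Since $m+n>k$, the total is $O(\tau^{1/2+\ep})$.
\end{proof}

The poles of $Z(s)$ in $\Re s>\frac16$ are therefore $\frac13$, $\frac14$, and $\frac15$. We now check that the residues of $Z(s)x^s/s$ there add up to $M(x)$. The residue at $\frac14$ is $2^{-1/2}L_0(\frac34)x^{1/4}=C_3x^{1/4}$. By~\eqref{L0}, \eqref{poisson}, and Theorem~\ref{weyl thm}, the residue at $1/k$ is
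\begin{equation}
\frac{3\cdot2^{1/k}}{\pi^2}x^{1/k}\sum_{m,n}\bigg(\int_0^\infty\phi_{1/k}(y)\Big(\frac1k\log\frac x{2^{k-1}y^m(1+y)^n}+\kappa\Big)dy+2\sum_{h\ne0}\sigma_{-1}(|h|)\hat\phi_{1/k}(h)\bigg).
\end{equation}
\addtocounter{equation}{-1}\refstepcounter{equation}\label{constants}%
Here the outer sum runs over the types with the given $k$, and $\kappa=2\gamma-1-2\zeta'(2)/\zeta(2)-\frac12\log2$, where $\gamma$ is Euler's constant. We define $C_2$ and $C_5$ to be the coefficients of $x^{1/k}$ in~\eqref{constants} for $k=3$ and $k=5$.

For fixed $k$, the substitution $y\mapsto1/y$ permutes the measures $y^{-m/k}(1+y)^{-n/k}\,dy$. We may therefore replace $\omega$ by $\frac12$ in $\sum_{m,n}\int\phi_{1/k}$. In terms of the beta function, this sum is $\frac12\mathrm B(\frac13,\frac13)$ for $k=3$, and $\frac12\mathrm B(\frac15,\frac15)+\mathrm B(\frac15,\frac35)=\frac{\sqrt5}2\mathrm B(\frac15,\frac15)$ for $k=5$. With the reflection formula, these give the stated values of $C_1$ and~$C_4$.

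\subsection{Bounding the error term}

\begin{proof}[Proof of Theorems~\ref{main thm} and~\ref{mean thm}]
Fix $\theta$ with $\frac16<\theta<\frac15$. By Lemma~\ref{model lemma} and Proposition~\ref{Z prop}, $Z(s)\ll T^{1/2+\ep}$ for $\Re s\ge\frac16+\ep$ and $|\Im s|\ge1$, for every $\ep>0$. Also $Z$ is bounded on $\Re s=\frac12$. By the Phragm\'en--Lindel\"of principle there is an $\eta>0$ such that $Z(s)\ll T^{1/2-\eta}$ on $\Re s=\theta$. Moving the line in Perron's formula for $\int_0^xN(v)\,dv$ gives
\begin{equation}
\int_0^xE(v)\,dv=\frac1{2\pi i}\int_{(\theta)}Z(s)\frac{x^{s+1}}{s(s+1)}\,ds\ll x^{1+\theta}.
\label{perron}
\end{equation}

Moreover, $Z(s)/s$ is square-integrable on this line. By Plancherel's theorem its inverse Mellin transform $E_1$ satisfies $\int_0^\infty|E_1(x)|^2x^{-2\theta-1}\,dx<\infty$. By Parseval's formula, $\int_0^xE_1(v)\,dv$ is also given by the integral in~\eqref{perron}. So $E=E_1$ almost everywhere. As $\theta$ may be taken arbitrarily close to $\frac16$, Theorem~\ref{mean thm} follows.

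For Theorem~\ref{main thm}, let $\delta=x^{8/9}$. Differencing~\eqref{perron} gives
\[
\frac1\delta\int_x^{x\pm\delta}E(v)\,dv\ll x^\theta\int_2^\infty T^{1/2}\min\Big(\frac1T,\frac x{\delta T^2}\Big)\,dT\ll x^\theta\Big(\frac x\delta\Big)^{1/2}=x^{\theta+1/18}.
\]
Since $N$ is nondecreasing, $N(x)$ lies between its averages over $[x-\delta,x]$ and $[x,x+\delta]$. On these intervals $M$ varies by $O(x^{2/9}\log x)$. Hence $E(x)\ll x^{\theta+1/18}$, and $\frac16+\frac1{18}=\frac29$.
\end{proof}

\subsection{Showing that the exponent $\frac16$ is sharp}

We prove that $Z(s)$ has infinitely many singularities on the line $\Re s=\frac16$. In this subsection $\phi_s$ has type $(3,2,2)$. Define
\[
Z^*(w)=\sum_{h\ne0}\hat\phi_{w/3}(h)L_{|h|}^*(w).
\]
Define $V(w)$, $\Xi(w)$, $\fc(t)$, and $\fe(t)$ in the same way from $V_h$, $\Xi_h$, $\fc_h$, and $\fe_h$, taking $w=\frac12+it$ in the last two. If $g$ is admissible, then so is $g(w)\hat\phi_{w/3}(h)$. By Lemma~\ref{fourier lemma}(a) we may sum Proposition~\ref{sum prop} over $h$, obtaining
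\begin{equation}
\frac1{2\pi i}\int_{(2)}gZ^*\,dw+\frac1{2\pi i}\int_{(-1)}g\,(V-\Xi)\,dw=\sum_{t\in\cS}g(\tfrac12+it)\fc(t)+\int_\R g(\tfrac12+it)\fe(t)\,dt.
\label{summed}
\end{equation}
For $\sigma=-1$ and $|t|\ge1$, Stirling's formula gives $\Xi_h(w)\ll(h/\tau)^3$. Lemma~\ref{fourier lemma}(a) therefore also gives
\begin{equation}
\Xi(-1+it)\ll\tau^{1/2}\quad(|t|\ge1),\qquad\fe(t)\ll\tau^\ep|\zeta(\tfrac12+it)|^2.
\label{small terms}
\end{equation}
Let $p_0(w)=\prod_{j=-2}^4(w-j/2)$.

\begin{lemma}
We have $\fc(t)\ne0$ for infinitely many $t\in\cS$.
\label{nonvanishing lemma}
\end{lemma}

\begin{proof}
We will choose $g$ so that the term involving $V$, which comes from the vertical geodesics, dominates the other integrals in~\eqref{summed}.

Let $w=-1+it$ with $t\to+\infty$. For even $h$, Stirling's formula gives $V_h(w)\sim\sqrt2\,(t/\pi h)^we^{-it}$, uniformly in $h$. By Lemma~\ref{fourier lemma}(a), the $h$th term of $V(w)$ is $O(t^{5/6}|h|^{-4/3})$. We may thus apply Lemma~\ref{fourier lemma}(c) termwise, by dominated convergence. It shows that for some constants $\lambda>0$ and $c_1\ne0$,
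\[
V(w)=\lambda^{it}t^{1/2-w/3}\big(c_1\zeta(1-w/3)+o(1)\big).
\]
For large $U$, take the admissible function
\[
g(w)=p_0(w)\Gamma(1+w/3)e^{-i\pi w/6}(3e)^{w/3}\lambda^{-w}e^{(w/U)^2}.
\]
For $t\le1$ it is $O(|p_0(w)|e^{-|t|})$ uniformly in $U$, so this range contributes $O(1)$ to every integral. For $t\ge1$ and $-1\le\sigma\le2$, Stirling's formula gives
\[
g(w)=c(\sigma)\lambda^{-it}t^{D+w/3}e^{-t^2/U^2}\big(1+O(1/t+t/U^2)\big),
\]
where $D=\frac{15}2$ and $c(\sigma)\ne0$. Expanding $\zeta(\frac43-\frac{it}3)$ as a Dirichlet series and using the Riemann--Lebesgue lemma, we find that
\begin{equation}
\int_{(-1)}gV\,dw=(c_2+o(1))U^{D+3/2},\qquad c_2\ne0.
\label{dominant}
\end{equation}
By~\eqref{small terms} and the mean value theorem for $|\zeta(\frac12+it)|^2$, the integrals involving $\Xi$ and $\fe$ are $O(U^{D+7/6+\ep})$.

We move the integral of $gZ^*$ to $\sigma=\frac54$. There~\eqref{poisson integral} and Poisson summation give
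\[
Z^*(w)=\frac1{\beta(w)}\sum_{a=1}^\infty\ \sum_{\substack{r\in\Z\\r^2\equiv1\ (\mathrm{mod}\ a)}}\frac1{a^w}\int_{-1}^1(1-u^2)^{w-1}\phi_{w/3}\Big(\frac{r+u}a\Big)\,du-\hat\phi_{w/3}(0)L_0(w).
\]
The last term is bounded, so it contributes $O(U^{D+17/12})$. The double sum converges absolutely, and hence has the form $\int e^{-itv}\,d\mu(v)$ for a fixed finite measure $\mu$ on $\R$. Also $1/\beta(w)=c_3t^{1/2}(1+O(1/t))$. So the remaining contribution is
\[
\ll U^{D+11/12}+\sup_{v\in\R}\bigg|\int_1^\infty t^{D+11/12}e^{-t^2/U^2}e^{i(t\log t)/3-itv}\,dt\bigg|\ll U^{D+17/12},
\]
by the second derivative test on dyadic intervals.

If only finitely many $\fc(t)$ were nonzero, the sum over $\cS$ in~\eqref{summed} would be $O(1)$. This contradicts~\eqref{dominant}, since $\frac76<\frac{17}{12}<\frac32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{omega thm}]
Let $g_0(w)=p_0(w)e^{w^2}$. Apply~\eqref{summed} with $g(w)=g_0(w)/(w_1-w)$, where $2<\Re w_1<3$, and move the first line of integration to $\sigma=3$. This shows that
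\[
g_0(w_1)Z^*(w_1)-\sum_{t\in\cS}\frac{g_0(\frac12+it)\fc(t)}{w_1-\frac12-it}-\int_\R\frac{g_0(\frac12+it)\fe(t)}{w_1-\frac12-it}\,dt
\]
agrees with a function holomorphic in $-1<\Re w_1<3$. The agreement persists for $\Re w_1>\frac12$ by analytic continuation. By dominated convergence, for each $t_0\in\cS$,
\[
\lim_{\delta\to0^+}\delta Z^*(\tfrac12+\delta+it_0)=\fc(t_0).
\]
Put $s_0=\frac16+it_0/3$. The function $Z(s)-4^{-s}Z^*(3s)$ is holomorphic near $s_0$. This follows from Lemmas~\ref{j lemma} and~\ref{model lemma}, Proposition~\ref{Z prop} for $k=5$, and equations~\eqref{L0} and~\eqref{poisson}, because $\zeta(1+2it_0)\ne0$. By Lemma~\ref{nonvanishing lemma}, there are thus infinitely many $s_0$ for which $\delta Z(s_0+\delta)$ has a nonzero limit as $\delta\to0^+$.

Suppose that the theorem fails for $M^*$. By Cauchy's inequality, $\int_X^{2X}|N-M^*|\,dx=o(X^{7/6})$. So the integral $\int_1^\infty(N(x)-M^*(x))x^{-s-1}\,dx$ converges for $\Re s>\frac16$, and is $o(1/\delta)$ at $s=s_0+\delta$. But it equals $Z(s)/s$ minus a rational function. Choosing one of the above points $s_0$ that is not a pole of this rational function gives a contradiction.
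\end{proof}

\section{Fourier integrals}
\label{fourier section}

It remains to establish the properties of $\hat\phi_s$ used above. Fix a type, and let $\phi_s$ be as in~\eqref{phi def}. Its Fourier transform is defined initially for $\Re s>1/(m+n)$. As before, $T=|\Im s|+2$.

\begin{lemma}
The function $((m+n)s-1)\hat\phi_s(0)$ continues holomorphically to $\Re s>0$. It is bounded for $0<\Re s\le1$, and equals $1$ at $s=1/(m+n)$.
\label{zero lemma}
\end{lemma}

\begin{proof}
Substitute $v^{m+n}=y^m(1+y)^n$ and integrate by parts. The function becomes
\[
\int v^{1-(m+n)s}\frac d{dv}\Big(\omega(y)\frac{dy}{dv}\Big)\,dv.
\]
The claims follow because $dy/dv\to1$ and $d^2y/dv^2\ll v^{-3}$ as $v\to\infty$.
\end{proof}

\begin{lemma}
For each integer $h\ne0$, the function $\hat\phi_s(h)$ is entire, and the following hold.
\begin{enumerate}
\item[(a)] For $|\Re s|\le1$ and every $A>0$,
\[
\hat\phi_s(h)\ll_AT^{-1/2}(T/|h|)^{1-(m+n)\Re s}(1+|h|/T)^{-A}.
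\]
\item[(b)] For $\frac16\le\Re s\le1$ and real $\xi$, we have $\sum_{h\ne0}\hat\phi_s(h)e(h\xi)\ll T^{1/6}$.
\item[(c)] Let $m=n=2$, and fix $h\ge1$ and $\Re s$. As $u=\Im s\to+\infty$, the function $\hat\phi_s(h)$ decays faster than any power of $u$, while
\[
\hat\phi_s(-h)\sim(-1)^he^{i\pi/4}\sqrt{\frac\pi{2u}}\,e^{4iu}\Big(\frac{2u}{\pi h}\Big)^{1-4s}.
\]
\end{enumerate}
\label{fourier lemma}
\end{lemma}

\begin{proof}
Put $\mu=(m+n)\Re s$. By a smooth dyadic partition of unity, write $\phi_s=\sum_Y\phi_{s,Y}$, where $Y\ge\frac12$ runs over powers of~$2$ and $\phi_{s,Y}$ is supported in $[Y/2,2Y]$. The phase in $\hat\phi_{s,Y}(h)$ is $-(\Im s)\Phi(y)-2\pi hy$, where $\Phi(y)=m\log y+n\log(1+y)$. On the support, $\Phi'\asymp Y^{-1}$, $-\Phi''\asymp Y^{-2}$, and $\Phi^{(j)}\ll_jY^{-j}$ for $j\ge1$. So, in any fixed vertical strip, the second derivative test and repeated integration by parts give
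\begin{equation}
\hat\phi_{s,Y}(h)\ll_A\begin{cases}
Y^{1-\mu}T^{-1/2},&\text{if }T/K\le|h|Y\le KT,\\
Y^{1-\mu}(T+|h|Y)^{-A},&\text{otherwise},
\end{cases}
\label{dyadic}
\end{equation}
where $K$ is a large absolute constant. Summing over $Y$ proves the continuation and~(a).

In~(b) we have $\mu\ge\frac23$. The sum $\sum_{h\ne0}\hat\phi_{s,Y}(h)e(h\xi)$ is $O(T^{1/2}Y^{-2/3})$ by~\eqref{dyadic}. It also equals $\sum_{j\in\Z}\phi_{s,Y}(\xi+j)-\int\phi_{s,Y}$, which is $O(Y^{1/3})$. We use the first bound for $Y>T^{1/2}$ and the second for $Y\le T^{1/2}$.

In~(c), the phase for $\hat\phi_s(h)$ has no stationary point, so the second bound in~\eqref{dyadic} holds for every $Y$. For $\hat\phi_s(-h)$ only the terms with $Y\asymp u$ matter. On their support, with $v=y+\frac12$,
\[
\phi_s(y)e(hy)=(-1)^hv^{-4s}e(hv)(1+O(1/u)).
\]
The error contributes $O(u^{-4\Re s})$, which is smaller than the claimed main term by a factor $u^{1/2}$. The phase $2\pi hv-4u\log v$ is stationary at $v_0=2u/\pi h$, where its second derivative is $4u/v_0^2$. The method of stationary phase now gives the result.
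\end{proof}

\end{document}
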